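\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\sr}{\mathbb{S}^2\times\mathbb{R}}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathcal{T}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{.4cm}

{\Large\bf The sharp Klotz--Osserman theorem\\[4mm] in homogeneous spaces}

\vspace{.4cm}\rule{\textwidth}{1.5pt}
\end{center}
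\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that vertical cylinders are the only complete surfaces in $\Ekt$ with constant mean curvature $H$ and non-positive Gaussian curvature if, and only if, $H^2+\min\{\tau^2,\kappa-3\tau^2\}>0$.
\end{abstract}

\section{Introduction}

By a classical theorem of T. Klotz and R. Osserman \cite{KO}, round spheres and circular cylinders are the only complete surfaces in $\R^3$ of non-zero constant mean curvature on which the Gaussian curvature $K$ keeps one sign. J. M. Espinar and H. Rosenberg studied the same question for $H$-surfaces (immersed surfaces of constant mean curvature $H$) in the spaces $\Ekt$, $\kappa\neq4\tau^2$. These are the simply connected homogeneous three-manifolds whose isometry group has dimension four.

\vspace{.2cm}

{\bf Theorem \cite{ER}:} {\it Consider a complete $H$-surface in $\Ekt$. If $K\geq0$, it is a rotational sphere or a vertical cylinder. If $K\leq0$ and $H^2+\tau^2>|\kappa-4\tau^2|$, it is a vertical cylinder.}

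\vspace{.2cm}

They also observed \cite[Remark 4.1]{ER} that $4(H^2+\tau^2)>\kappa-4\tau^2$ is enough when $\kappa>4\tau^2$. To our knowledge these are the best conditions available for $K\leq0$. Related results concern compact surfaces \cite{TU} and $H$-surfaces with constant $K$ \cite{DDV}. In the other direction, rigidity is known to fail when $4H^2+\kappa\leq0$, because the rotational entire graphs with vanishing Abresch--Rosenberg differential have $K\leq0$. In the standard product spaces, this leaves the ranges $|H|\leq1/2$ in $\sr$ and $1/2<|H|\leq1$ in $\hr$.

Here we settle the problem for all $\kappa$, $\tau$ and $H$. The answer is given by the sign of
$$\mu:=H^2+\min\{\tau^2,\ \kappa-3\tau^2\},$$
which is $H^2$ plus the least sectional curvature of $\Ekt$.

Section \ref{Sequations} collects the structure equations and states three theorems on which the rest depends. Their proofs occupy Sections \ref{Sgap}, \ref{Splateau} and \ref{Ssr}. Section \ref{Spositive} deals with rigidity.

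\vspace{.2cm}

{\bf Theorem \ref{rigid}.} {\it If $\mu>0$, every complete $H$-surface in $\Ekt$ with $K\leq0$ is a vertical cylinder over a complete curve of geodesic curvature $2H$.}

\vspace{.2cm}

In particular, no condition on $H$ is needed in the Berger spheres with $\kappa>4\tau^2$, and $H\neq0$ suffices in $\sr$. In the latter space the mean curvature need not even be constant: it is enough that $|H|$ lie between two positive constants (Theorem \ref{variable}).

In Section \ref{Snonpositive} we show that the condition $\mu>0$ cannot be weakened in any $\Ekt$, and we describe what happens at the threshold.

\vspace{.2cm}

{\bf Theorem \ref{sharp}.} {\it If $\mu<0$, there is a complete $H$-surface in $\Ekt$ with $\sup K<0$. If $\mu=0$, there is no such surface, but there is a complete $H$-surface with $K\leq0$ on which $K$ vanishes only at isolated points.}

\vspace{.2cm}

Vertical cylinders are flat, so these examples are not cylinders. Thus the threshold in $\hr$ is $|H|=1$, and not the critical mean curvature $1/2$. The examples are immersed, and we make no claim about embeddedness.

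The method of \cite{ER} is to bound the Abresch--Rosenberg differential away from zero. In the new range of Theorem \ref{rigid}, the inequality $K\leq0$ gives no such pointwise bound. We apply instead Morse theory to the angle function plus a small multiple of the height. Morse theory for the angle function was used on compact surfaces by F. Torralbo and F. Urbano \cite{TU}; adding the height is what controls the gradient flow at infinity. The resulting statement is in the spirit of the principal curvature theorem of B. Smyth and F. Xavier \cite{SX}. When $\kappa<4\tau^2$, the surfaces in Theorem \ref{sharp} come from a Plateau construction of J. M. Manzano and F. Torralbo \cite{MT1,MT2}, and our contribution is the estimate of their curvature. When $\kappa>4\tau^2$, we perturb the data of a triply periodic minimal surface of Schwarz. A lemma on harmonic functions used in the curvature estimate is proved in the Appendix.

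\section{The equations of an $H$-surface in $\Ekt$}\label{Sequations}

We follow the notation of \cite{ER}. The space $\Ekt$ has a Riemannian submersion $\pi$ onto the simply connected surface $\mathbb{M}^2(\kappa)$ of curvature $\kappa$. Its bundle curvature is $\tau$, and its fibers are the orbits of a unit Killing field $\xi$. All surfaces are smooth and connected, and we pass to a covering whenever convenient.

Let $\Sigma$ be an $H$-surface with unit normal $N$, angle function $\nu=\ip{N}{\xi}$ and extrinsic curvature $K_e$. We put
$$a=H^2+\tau^2,\qquad b=\kappa-4\tau^2,\qquad \sigma=\sqrt{H^2-K_e},$$
so that $\mu=a+\min\{0,b\}$. If $\Sigma$ is complete and $\nu\equiv0$, then $\Sigma$ covers the preimage by $\pi$ of a complete curve of geodesic curvature $2H$. We then call $\Sigma$ a \emph{vertical cylinder}.

For a conformal parameter $z$, let $\lambda|dz|^2$ be the metric, $p\,dz^2$ the Hopf differential and $A=\ip{\xi}{\partial_z}$. Then $\sigma=2|p|/\lambda$.

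\begin{lemma}[{\cite[Theorem 4.3]{D}, \cite[Theorem 2.3]{FM}}]\label{data}
The data $(\lambda,\nu,p,A)$ of an $H$-surface satisfy
\begin{equation}\label{gauss}
K=a+b\nu^2-\sigma^2
\end{equation}
and
\begin{equation}\label{structure}
\begin{gathered}
p_{\bar z}=\frac{\lambda}{2}\,b\nu A,\qquad
A_{\bar z}=\frac{\lambda}{2}(H+i\tau)\nu,\qquad
A_z=\frac{\lambda_z}{\lambda}A+p\nu,\\
\nu_z=-(H-i\tau)A-\frac{2}{\lambda}\,p\bar A,\qquad
4|A|^2=\lambda(1-\nu^2).
\end{gathered}
\end{equation}
Conversely, smooth data satisfying these equations on a simply connected Riemann surface come from an immersion into $\Ekt$ with mean curvature $H$.
\end{lemma}

Multiplying $H+i\tau$, $p$ and $A$ by the same unit complex number preserves the equations. This is the sister correspondence of B. Daniel.

\begin{lemma}[{\cite[Theorem 5.2]{D}}]\label{sister}
Suppose that $(\kappa,\tau,H)$ and $(\kappa^*,\tau^*,H^*)$ give the same $a$ and $b$. Then a simply connected $H$-surface in $\Ekt$ can be isometrically immersed in $\E(\kappa^*,\tau^*)$ with mean curvature $H^*$ and the same angle function.
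\end{lemma}

The Abresch--Rosenberg differential $Q\,dz^2=(2(H+i\tau)p-bA^2)\,dz^2$ is holomorphic \cite{AR,AR2}. Let $q=4|Q|^2/\lambda^2$. The triangle inequality gives
\begin{equation}\label{triangle}
\left|\sqrt q-2\sqrt a\,\sigma\right|\leq\frac{|b|}{2}(1-\nu^2).
\end{equation}

\begin{lemma}[{\cite[Lemma 2.2]{ER}}]
On an $H$-surface in $\Ekt$,
\begin{align}
b\norm{\nabla\nu}^2&=\left(4a+b(1-\nu^2)\right)\left(\sigma^2+\tfrac b4(1-\nu^2)\right)-q,\label{gradnu}\\
\Delta\nu&=-\left(2a+2\sigma^2+b(1-\nu^2)\right)\nu,\label{jacobi}\\
\Delta\ln q&=4K\qquad\text{where }q\neq0.\label{lnq}
\end{align}
\end{lemma}

The next three theorems are the main work of the paper. We postpone their proofs until we have drawn their consequences. The first does not assume constant mean curvature.

\begin{theorem}\label{gap}
Let $M$ be a Riemannian surface, and let $\Sigma$ be a complete two-sided surface in $M\times\R$ whose principal curvatures satisfy $k_1\leq0$ and $\inf k_2>0$. Assume that for each $\eta>0$ there is $\delta>0$ such that $k_1\leq-\delta$ wherever $|\nu|\geq\eta$. Then $\nu\equiv0$.
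\end{theorem}

The other two provide the examples.

\begin{theorem}\label{plateau}
Let $\tau>0$ and $\kappa<4\tau^2$. There is a complete minimal surface in $\Ekt$ on which
$$K\leq(\kappa-3\tau^2)\,\nu^2,$$
with equality only at isolated points, where $\nu^2=1$. Its metric admits a cocompact group of isometries.
\end{theorem}

\begin{theorem}\label{clp}
Let $\kappa>0$. There is a complete minimal surface in $\mathbb{S}^2(\kappa)\times\R$ with $K\leq0$ on which $K$ vanishes only at isolated points.
\end{theorem}

\section{Complete $H$-surfaces with $K\leq0$ and $\mu>0$}\label{Spositive}

We start with products of positive curvature.

\begin{theorem}\label{variable}
Let $M$ be a Riemannian surface with curvature $K_M\geq b>0$. Let $\Sigma$ be a complete surface in $M\times\R$ with $K\leq0$, whose mean curvature function satisfies $0<\inf|H|\leq\sup|H|<\infty$. Then $\nu\equiv0$, that is, $\Sigma$ is a vertical cylinder over a complete curve in $M$.
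\end{theorem}

\begin{proof}
Choose $N$ so that $H>0$, and let $\Lambda=\sup H$. The Gauss equation $K=K_e+K_M\nu^2$ gives $K_e\leq-b\nu^2$. Hence $k_2\geq2\inf H>0$ and
$$k_1\leq H-\sqrt{H^2+b\nu^2}\leq\Lambda-\sqrt{\Lambda^2+b\nu^2}.$$
So Theorem \ref{gap} applies.
\end{proof}

\begin{theorem}\label{rigid}
If $\mu>0$, every complete $H$-surface in $\Ekt$ with $K\leq0$ is a vertical cylinder over a complete curve of geodesic curvature $2H$.
\end{theorem}

\begin{proof}
We may take the surface $\Sigma$ to be simply connected, and we must show that $\nu\equiv0$.

\vspace{.2cm}

{\bf Case $b>0$:} Here $a=\mu>0$. By Lemma \ref{sister}, $\Sigma$ is isometrically immersed in $\mathbb{S}^2(b)\times\R$ with mean curvature $\sqrt a$ and the same angle function. Theorem \ref{variable} gives $\nu\equiv0$.

\vspace{.2cm}

{\bf Case $b<0$:} This case is contained in \cite[Theorem 4.1]{ER}. We give the argument in a form that will also serve at the threshold. Assume only that
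\begin{equation}\label{weak}
b<0,\qquad \mu\geq0,\qquad K\leq-c\leq0,\qquad \mu+c>0,
\end{equation}
for a constant $c$. By \eqref{gauss}, $\sigma^2\geq\mu+c+|b|(1-\nu^2)$. Since $a\geq|b|$, we get $\sqrt a\,\sigma\geq|b|(1-\nu^2)$, and \eqref{triangle} yields
$$\sqrt q\geq\tfrac32\sqrt a\,\sigma\geq\tfrac32\sqrt{a(\mu+c)}>0.$$
Thus the flat metric $\sqrt q\,\lambda|dz|^2=2|Q||dz|^2$ is complete, and $\Sigma$ is conformally $\C$. By \eqref{lnq}, $\ln q$ is superharmonic. It is bounded below, so it is constant and $K\equiv0$.

Now $\sigma^2=a+b\nu^2$. Equations \eqref{gradnu} and \eqref{jacobi} become $\norm{\nabla\nu}^2=F(\nu)$ and $\Delta\nu=G(\nu)$, where $F$ is a polynomial with leading term $-\frac34b\nu^4$ and $G=-(4a+b+b\nu^2)\nu$. Put $E=G-F'/2$, whose leading term is $\frac12b\nu^3$.

On the open set where $\nabla\nu\neq0$, the unit field $e=\nabla\nu/\sqrt F$ is geodesic and $\Div e=E/\sqrt F$. The Riccati equation $e(\Div e)+(\Div e)^2=-K=0$ reads
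$$FE'-\tfrac12EF'+E^2=0.$$
The left side is a polynomial in $\nu$ with leading term $-\frac18b^2\nu^6$. Hence $\nu$ takes finitely many values on that open set, which must therefore be empty. So $\nu$ is constant and $G(\nu)=0$. As $4a+b+b\nu^2\geq4a+2b>0$, we conclude that $\nu\equiv0$.
\end{proof}

Together with the theorem of \cite{ER} for $K\geq0$, this gives the full analogue of the Klotz--Osserman theorem.

\begin{corollary}
Let $\mu>0$. A complete $H$-surface in $\Ekt$ on which $K$ does not change sign is a vertical cylinder or a rotational sphere. The second possibility occurs if and only if $4H^2\geq\kappa-8\tau^2$.
\end{corollary}

\begin{proof}
Only the last sentence needs proof. The rotational $H$-sphere exists because $4H^2+\kappa=4a+b>0$. On it $Q=0$, and $\nu^2$ takes all values in $[0,1]$. By \eqref{gauss},
$$K=a+b\nu^2-\frac{b^2(1-\nu^2)^2}{16a}.$$
This is concave in $\nu^2$, and it equals $a+b>0$ at $\nu^2=1$. So $K$ keeps its sign exactly when it is non-negative at $\nu=0$, that is, when $4a\geq|b|$. If $b<0$, this follows from $\mu>0$. Hence the condition is $4a\geq b$.
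\end{proof}

\section{Complete $H$-surfaces with $K\leq0$ and $\mu\leq0$}\label{Snonpositive}

\begin{theorem}\label{sharp}
If $\mu<0$, there is a complete $H$-surface in $\Ekt$ with $\sup K<0$. If $\mu=0$, there is no such surface, but there is a complete $H$-surface with $K\leq0$ on which $K$ vanishes only at isolated points.
\end{theorem}

\begin{proof}
{\bf Case $b<0$:} Here $\mu=a+b$. If $a=0$, a horizontal slice of $\mathbb{H}^2(b)\times\R$ has $K=\mu<0$. If $a>0$, apply Theorem \ref{plateau} in $\E(4a+b,\sqrt a)$, and then Lemma \ref{sister} to the universal cover. We obtain a complete $H$-surface in $\Ekt$ with $K<\mu\nu^2\leq0$, except at isolated points where $K=\mu$. When $\mu<0$, cocompactness gives $\sup K<0$.

When $\mu=0$, a complete $H$-surface with $\sup K<0$ would satisfy \eqref{weak} with $c>0$. This is impossible, since \eqref{weak} implies $K\equiv0$.

\vspace{.2cm}

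{\bf Case $b>0$:} Now $\mu\leq0$ means $H=\tau=\mu=0$, and Theorem \ref{clp} gives the example. Suppose that a complete minimal surface in $\mathbb{S}^2(\kappa)\times\R$ has $K\leq-c<0$. Then $k_2=-k_1\geq\sqrt c$. By Theorem \ref{gap} it is a vertical cylinder, hence flat, a contradiction.
\end{proof}

\section{Complete surfaces in $M\times\R$ with separated principal curvatures}\label{Sgap}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $h$ be the height function, $T=\nabla h$ the tangent part of $\xi$, and $S$ the shape operator. Since $\xi$ is parallel,
$$\norm T^2=1-\nu^2,\qquad\nabla\nu=-ST,\qquad\nabla_XT=\nu SX.$$
At a critical point of $h$ we have $\nu^2=1$, so $k_1<0<k_2$ and $\Hess h=\nu S$ is indefinite. Thus \emph{$h$ has no maximum}. We will contradict this, assuming that $\nu\not\equiv0$. After a reflection in a slice, we may suppose that $\nu>0$ somewhere.

Fix $\eps>0$ with $k_2\geq2\eps$. We always take $\delta\leq2\eps$ in the hypothesis, so that $|k_1|,|k_2|\geq\delta$ where $|\nu|\geq\eta$. Define
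$$\psi=\nu+\eps h,\qquad\text{so that}\qquad\nabla\psi=-(S-\eps)T.$$
Let $T_1,T_2$ be the components of $T$ in an orthonormal principal frame. Since $k_1\leq0$ and $k_2\geq2\eps$,
\begin{equation}\label{key}
\norm{\nabla\psi}\geq\eps\sqrt{1-\nu^2},\qquad
\ip{\nabla\nu}{\nabla\psi}=\sum_ik_i(k_i-\eps)T_i^2\geq0.
\end{equation}
So the critical points of $\psi$ are the points where $\nu=\pm1$. At these points $\Hess\psi=-\nu(S-\eps)S$, and $(S-\eps)S$ is positive definite. Hence they are non-degenerate local maxima if $\nu=1$, and non-degenerate local minima if $\nu=-1$.

\begin{quote}
{\bf Claim 1:} There is a point $x_0$ with $\nu(x_0)=1$.
\end{quote}

Start at a point where $\nu=\eta\in(0,1)$, and follow the unit field $\nabla\nu/\norm{\nabla\nu}$ in the open set $\{0<\nu<1\}$. Along this curve $\nu\geq\eta$, so
$$(\arcsin\nu)'=\norm{ST}/\norm T\geq\delta.$$
The maximal forward curve therefore has finite length. By completeness it converges to a point outside that open set, where necessarily $\nu=1$. This proves Claim 1.

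\vspace{.2cm}

By the Morse lemma, $x_0$ lies in a small closed disk $B$ whose boundary $C$ is a regular level curve $\psi=c_0$, with $\psi>c_0$ inside. Let $\varphi_t$ be the flow of $-\nabla\psi/\norm{\nabla\psi}^2$ on $\{\nu^2<1\}$. For $x\in C$, let $t(x)\in(0,\infty]$ be the maximal forward time. We have $\psi(\varphi_t(x))=c_0-t$. By \eqref{key}, $\nu$ does not increase along the flow, so on these trajectories
$$\nu\leq\nu_0:=\max_C\nu<1.$$

\begin{quote}
{\bf Claim 2:} If $t(x)<\infty$, the trajectory of $x$ converges to a point where $\nu=-1$.
\end{quote}

While $-1/2\leq\nu\leq\nu_0$, the speed $1/\norm{\nabla\psi}$ is bounded, by \eqref{key}. This part of the trajectory thus has finite length. On the remaining part $\nu\leq-1/2$. With the $\delta$ corresponding to $\eta=1/2$, we have there $k_i/(k_i-\eps)\geq\gamma:=\delta/(\delta+\eps)$ for $i=1,2$. Consequently,
$$\ip{\nabla\nu}{\nabla\psi}\geq\gamma\norm{\nabla\psi}^2\geq\gamma\eps\sqrt{1-\nu^2}\,\norm{\nabla\psi}.$$
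So $\arcsin\nu$ decreases at rate at least $\gamma\eps$ with respect to arc length, and this part also has finite length. By completeness the trajectory converges. By maximality its limit has $\nu^2=1$, and since $\nu\leq\nu_0$ it has $\nu=-1$. This proves Claim 2.

\begin{quote}
{\bf Claim 3:} The set $\{\psi\geq c\}$ is compact for every $c\in\R$.
\end{quote}

Let $t_*=\inf_Ct(x)>0$. For $0<t<t_*$, consider the compact set
$$B_t=B\cup\bigcup_{0\leq s\leq t}\varphi_s(C).$$
The flow is transverse to $C$, so $B_t$ is a domain bounded by the regular level curve $\varphi_t(C)$. It lies on the side where $\psi\geq c_0-t$.

Suppose that $t_*=\infty$. The union $\mathcal U$ of all the $B_t$ is open, and $\mathcal U\cap\{\psi\geq c_0-t\}=B_t$ is compact for every $t>0$. So $\mathcal U$ is also closed. Hence $\mathcal U=\Sigma$ and the claim follows.

Suppose that $t_*<\infty$. As $t(x)$ is lower semicontinuous, $t_*=t(x)$ for some $x\in C$. By Claim 2, the trajectory of $x$ converges to a non-degenerate local minimum $x_1$ of $\psi$, with $\psi(x_1)=c_0-t_*$. Take $t<t_*$ close to $t_*$. By the Morse lemma, the component of $\{\psi=c_0-t\}$ through $\varphi_t(x)$ is a circle bounding a small closed disk $B'$ around $x_1$, on which $\psi\leq c_0-t$. This circle contains the embedded circle $\varphi_t(C)$, so the two coincide. Then $B_t\cup B'$ is open and compact. Hence $\Sigma$ is compact, and Claim 3 is proved.

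\vspace{.2cm}

Finally, $\{h\geq c\}$ is a closed subset of $\{\psi\geq\eps c-1\}$, so it is compact for every $c$. Therefore $h$ attains a maximum, which is the desired contradiction.
\end{proof}

\section{Complete minimal surfaces with $K\leq(\kappa-3\tau^2)\nu^2$}\label{Splateau}

In this section we prove Theorem \ref{plateau}. The surface is generated by a minimal graph over a very small triangle. It is convenient to keep the size of the triangle fixed and rescale the space. The statement is invariant under homotheties, so it is enough to prove it in $\E_\eps=\E(\eps^2\kappa,\eps\tau)$ for one $\eps>0$. For minimal surfaces in $\E_\eps$,
$$a=\eps^2\tau^2,\qquad b=\eps^2(\kappa-4\tau^2)<0.$$

We use the standard coordinates $(x,y,t)$, with $z=x+iy$ and $|z|<10$. The metric is
\begin{equation}\label{metric}
\rho^2(dx^2+dy^2)+\left(dt+\eps\tau\rho\,(y\,dx-x\,dy)\right)^2,\qquad
\rho=\frac1{1+\eps^2\kappa|z|^2/4},
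\end{equation}
and $\xi=\partial_t$. If $\kappa>0$, this describes the universal cover of a tube around a fiber, and we lift all the disks below to it. The graph $t=u(x,y)$ is minimal if and only if
\begin{equation}\label{mse}
\Div\frac{Du+\eps\tau\rho\,(y,-x)}{W}=0,\qquad
W=\sqrt{1+\left|\rho^{-1}Du+\eps\tau(y,-x)\right|^2},
\end{equation}
where the operators and the norm are Euclidean. On such a graph $\nu^2=W^{-2}$. Note that the surfaces $t=\text{const}$ are minimal.

Let $\Tr_\eps\subset\{y\geq0\}$ be the closed geodesic triangle in the base with vertices $O=0$, $P=1$ and $R_\eps$, and with angles $\pi/3$ at $O$ and $\pi/2$ at $P$. As $\eps\to0$, it converges to the Euclidean triangle $\Tr_0$ with third vertex $R_0=1+i\sqrt3$.

Let $\Gamma_\eps$ be the geodesic quadrilateral formed by the segments $OP$ and $OR_\eps$ in $\{t=0\}$, the horizontal lift of $PR_\eps$ starting at $(P,0)$, and a vertical segment over $R_\eps$. The first three sides are horizontal. Horizontal curves satisfy
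\begin{equation}\label{lift}
dt=\eps\tau\rho\,(x\,dy-y\,dx).
\end{equation}
Hence $t/(\eps\tau)-y\to0$ uniformly on the third side, and the vertical side has length $\eps\tau(\sqrt3+o(1))$. We use the following known result; see also \cite[Section 2.2]{MT1} and \cite[Propositions 3.9 and 4.3]{CMT}.

\begin{lemma}[{\cite[Section 3.1]{MT2}}]\label{piece}
For small $\eps$, $\Gamma_\eps$ bounds a compact minimal disk $D_\eps$ whose interior is a graph over the interior of $\Tr_\eps$. Its angle function vanishes only on the vertical side. Its angles are $\pi/3$ over $O$ and $\pi/2$ at the other three vertices. Successive rotations by $\pi$ about the sides extend $D_\eps$ to a complete smooth immersed minimal surface $\Sigma_\eps$.
\end{lemma}

We regard $\Sigma_\eps$ as the abstract surface tiled by these copies of $D_\eps$. The rotations act on it as intrinsic reflections, and generate a cocompact group. The functions $K$, $\nu^2$ and $\sigma$ are invariant under this group, and so is $q$, by \eqref{gradnu}.

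Rotations about horizontal geodesics project to reflections of the base. So the interior of the union of the six copies of $D_\eps$ around the vertex over $O$ is a smooth graph. Its domain converges to an open equilateral triangle. Likewise, the four copies around the vertex over $P$ give a smooth graph whose domain converges to an open rhombus. The two graphs agree over the common part of their domains, and together they define a function $u_\eps$. The union $\Omega$ of the two limit domains is a neighborhood of $\Tr_0\setminus\{R_0\}$.

\begin{lemma}\label{limit}
Along a sequence $\eps\to0$, the functions $u_\eps/(\eps\tau)$ converge smoothly on compact subsets of $\Omega$ to a bounded harmonic function $U$. Away from $R_0$, we have $U=0$ on $OP\cup OR_0$ and $U=y$ on $PR_0$. Moreover, the second fundamental forms for the upward normal satisfy $II_\eps/(\eps\tau)\to\Hess U$, smoothly on compact subsets of $\Omega$.
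\end{lemma}

\begin{proof}
Each of the two graphs is bounded by a polygon that meets $\{t=0\}$. It consists of a fixed number of horizontal segments of bounded length and vertical segments of length $O(\eps)$. By \eqref{lift}, $t=O(\eps)$ on it. Comparison with the minimal surfaces $t=\text{const}$ gives $|u_\eps|\leq C\eps$.

The graphs are stable, because $\nu$ is a Jacobi function without zeros. A stable two-sided minimal surface has second fundamental form bounded in terms of a lower bound for the distance to its boundary and a bound for the ambient sectional curvature (R. Schoen's estimate, in the form given in \cite{RST}). The metrics \eqref{metric} converge smoothly to the Euclidean one. So the Euclidean second fundamental forms of the graphs are uniformly bounded over compact subsets of $\Omega$. Since the graphs lie in slabs of width $O(\eps)$, it follows that $Du_\eps\to0$ and that $D^2u_\eps$ is bounded on such subsets. Schauder estimates for \eqref{mse} then give $u_\eps\to0$ and $W\to1$ smoothly.

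Now read \eqref{mse} as a linear equation for the uniformly bounded functions $U_\eps=u_\eps/(\eps\tau)$:
$$\Div\left(W^{-1}\left(DU_\eps+\rho\,(y,-x)\right)\right)=0.$$
By Schauder estimates a subsequence converges smoothly, and the limit is harmonic because $\Div(y,-x)=0$. Its values on the sides come from those of $\Gamma_\eps$.

Finally, the metric \eqref{metric} is
$$dx^2+dy^2+dt^2+2\eps\tau\,dt\,(y\,dx-x\,dy)+O(\eps^2).$$
All its Christoffel symbols are $O(\eps)$. Those of the form $\Gamma^t_{ij}$ with $i,j\in\{x,y\}$ are $O(\eps^2)$, because the symmetrized derivative of $(y,-x)$ vanishes. Since $u_\eps=O(\eps)$ with all derivatives, we get $II_\eps=\Hess u_\eps+O(\eps^2)$ with all derivatives, on compact subsets of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plateau}]
By \eqref{gauss},
$$K=(a+b)\nu^2-\left(\sigma^2-a(1-\nu^2)\right),\qquad a+b=\eps^2(\kappa-3\tau^2).$$
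At the vertex over $O$, which we also call $O$, the tangent plane is horizontal. There $II_\eps=0$, since $II_\eps$ is traceless and invariant under a rotation of order three. It is therefore enough to show, for small $\eps$ in the sequence of Lemma \ref{limit}, that
\begin{equation}\label{goal}
\sigma^2>a(1-\nu^2)\qquad\text{on }D_\eps\setminus\{O\}.
\end{equation}

Let $\Phi=U_{zz}$. The eigenvalues of $\Hess U$ are $\pm2|\Phi|$, so $\sigma/\sqrt a\to2|\Phi|$ on compact subsets of $\Omega$. By Lemma \ref{harmonic} in the Appendix, the only zero of $\Phi$ in $\Tr_0\setminus\{R_0\}$ is a simple zero at $O$, and $|\Phi|\to\infty$ at $R_0$. The number $m=|b|/(4a)$ does not depend on $\eps$. Fix $r\in(0,1)$ such that
\begin{equation}\label{radius}
2|\Phi|>3m+2\qquad\text{on }\Tr_0\cap\{|z-R_0|=r\}.
\end{equation}
Let $d$ be the distance in the base to $R_\eps$, viewed as a function on $\E_\eps$. We treat the two sides of $\{d=r\}$ separately.

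\vspace{.2cm}

{\bf The region $d\geq r$:} Both $II_\eps$ and $\Hess U$ vanish at $O$. So Lemma \ref{limit} gives $|II_\eps/(\eps\tau)-\Hess U|\leq o(1)|z|$ on this region, as $\eps\to0$. The properties of $\Phi$ then imply $\sigma\geq c\,\eps|z|$, with $c>0$ independent of $\eps$. On the other hand $Du_\eps(O)=0$, so
$$1-\nu^2\leq\left|\rho^{-1}Du_\eps+\eps\tau(y,-x)\right|^2\leq C\eps^2|z|^2.$$
Thus $\sigma^2-a(1-\nu^2)\geq(c^2-C\tau^2\eps^2)\,\eps^2|z|^2$, and \eqref{goal} holds here for small $\eps$.

\vspace{.2cm}

{\bf The region $d\leq r$:} Here the convergence breaks down, and we use the minimum principle instead. Put $f=\sqrt q/(2a)$. By \eqref{triangle},
\begin{equation}\label{fsigma}
\left|f-\sigma/\sqrt a\right|\leq m.
\end{equation}
Together with \eqref{radius}, this gives $f\geq2m+2$ on $D_\eps\cap\{d=r\}$ for small $\eps$. In particular $Q\not\equiv0$.

We first locate the zeros of $Q$ in $D_\eps$. Let $n_j\geq1$ be their orders, and let $\theta_j$ be the angles of $D_\eps$ at them ($2\pi$ at an interior point and $\pi$ on an open side). The sides are geodesics, so Gauss--Bonnet gives
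$$\int_{D_\eps}K=\frac\pi3+\frac{3\pi}2-2\pi=-\frac\pi6.$$
By reflection invariance, the conormal derivative of $q$ vanishes on the sides. Integrate \eqref{lnq} over $D_\eps$ minus small disks about the zeros, and let their radii tend to zero. This gives $4\int_{D_\eps}K=-2\sum n_j\theta_j$, that is,
$$\sum n_j\theta_j=\pi/3.$$
The angle at every point other than $O$ is at least $\pi/2$. Hence $f>0$ on $D_\eps\setminus\{O\}$.

On a minimal surface, $\Delta(d^2)$ is the trace of the ambient Hessian of $d^2$ on the tangent plane. In the Euclidean limit this Hessian is $2(dx^2+dy^2)$, whose trace on any plane is at least $2$. So $\Delta(d^2)\geq1$ where $d\leq1$, for small $\eps$. Also $\Delta\ln f=2K\leq2a$, by \eqref{lnq}, \eqref{gauss} and $b<0$. Therefore
$$\Delta\left(\ln f-3a\,d^2\right)\leq-a<0$$
on a neighborhood in $\Sigma_\eps$ of the compact set $D'=D_\eps\cap\{d\leq r\}$.

The set $D'$ meets only the three sides of $\Gamma_\eps$ that touch the fiber over $R_\eps$. The rotations about these sides preserve both $d$ and $f$. So a minimum of $\ln f-3a\,d^2$ on $D'$ at a point with $d<r$ would be a local minimum on $\Sigma_\eps$, which is impossible. The minimum is thus attained where $d=r$. For small $\eps$ we obtain
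$$f\geq(2m+2)\,e^{-3ar^2}>m+1\qquad\text{on }D'.$$
By \eqref{fsigma}, $\sigma^2>a$ on $D'$. This completes the proof of \eqref{goal}.
\end{proof}

\section{Complete minimal surfaces in $\sr$ with $K\leq0$}\label{Ssr}

We use the well-known description of minimal surfaces in product spaces by the sinh-Gordon equation; see \cite{HST}. The starting point is the Weierstrass data of a Schwarz CLP surface in $\R^3$, whose tangent plane is vertical at every flat point. Symmetry keeps this property under perturbation.

\begin{proof}[Proof of Theorem \ref{clp}]
By scaling, it is enough to treat one small $\kappa>0$. Let $X$ be the compact Riemann surface $w^2=g^8+1$, and let $\eta=g\,dg/w$. The forms $\eta/g$, $\eta$ and $g\eta$ are holomorphic. The first vanishes only where $g=\infty$, and the last only where $g=0$. Let $Z$ be the set of the eight points with $w=0$. The holomorphic quadratic differential $\eta\,dg/g=dg^2/w$ has simple zeros on $Z$ and no other zeros.

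The smooth metric $ds_0^2=\frac14(|g|+|g|^{-1})^2|\eta|^2$ has the commuting isometric involutions
$$\iota(g,w)=(g,-w),\qquad j(g,w)=(1/\bar g,\ \bar w/\bar g^4).$$
Both fix $Z$ pointwise. Let $\Delta_0$ be the Laplacian of $ds_0^2$, and consider the equation
\begin{equation}\label{sinh}
\Delta_0v+\kappa\,\frac{|g|^4e^{2v}-e^{-2v}}{(1+|g|^2)^2}=0,
\end{equation}
whose coefficients are smooth on $X$.

Fix $\alpha\in(0,1)$, and let $Y^k$ be the space of $C^{k,\alpha}$ functions on $X$ with $v\circ\iota=v$ and $v\circ j=-v$. The left side of \eqref{sinh} is a smooth map of $(\kappa,v)\in\R\times Y^2$ into $Y^0$. Functions in these spaces have mean zero, so $\Delta_0:Y^2\to Y^0$ is an isomorphism. The implicit function theorem gives solutions $v=v_\kappa\in Y^2$ for small $\kappa$, with $v_\kappa\to0$ in $C^{2,\alpha}$ as $\kappa\to0$. They are smooth by elliptic regularity. On $Z$ we have $v=0$, by the symmetry $j$, and $dv=0$, because $d\iota=-\mathrm{Id}$ there.

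Set $\omega=\ln|g|+v$, and define
\begin{align*}
\lambda|dz|^2&=\cosh^2\omega\,|\eta|^2, & \nu&=\tanh\omega,\\
A\,dz&=\frac\eta2, & p\,dz^2&=-\Big(\frac{dg}{2g}+v_z\,dz\Big)\eta.
\end{align*}
These data are smooth on $X$, and the metric is positive. Indeed, where $g\neq\infty$,
$$\lambda|dz|^2=\tfrac14\left(e^v|g|^2+e^{-v}\right)^2|\eta/g|^2,\qquad
\nu=\frac{e^{2v}|g|^2-1}{e^{2v}|g|^2+1},$$
and there are similar expressions in terms of $1/g$ where $g\neq0$.

Where $g\neq0,\infty$, choose $z$ with $dz=\eta$. Then $\lambda=\cosh^2\omega$, $A=1/2$ and $p=-\omega_z$, and \eqref{sinh} becomes
$$4\omega_{z\bar z}+\kappa\sinh\omega\cosh\omega=0.$$
This is the first equation of \eqref{structure} for $H=\tau=0$, and the other four hold identically. Moreover,
$$K=-\frac{4(\ln\cosh\omega)_{z\bar z}}{\cosh^2\omega}
=\kappa\tanh^2\omega-\frac{4|\omega_z|^2}{\cosh^4\omega}=\kappa\nu^2-\sigma^2,$$
which is \eqref{gauss}. By continuity the equations hold on all of $X$. Lemma \ref{data} gives a minimal immersion of the universal cover of $X$ into $\mathbb{S}^2(\kappa)\times\R$. It is complete because $X$ is compact.

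It remains to check the sign of $K$. Let $d$ be the distance to $Z$ in $ds_0^2$. The differential $p\,dz^2$ vanishes on $Z$. As $\kappa\to0$ it converges in $C^1$ to $-dg^2/(2w)$, whose zeros are simple and lie in $Z$. Hence $\sigma\geq c\,d$ on $X$, with $c>0$ independent of small $\kappa$. The function $\nu$ vanishes on $Z$ and is uniformly bounded in $C^1$, so $|\nu|\leq Cd$. Therefore
$$K\leq(\kappa C^2-c^2)\,d^2,$$
and any sufficiently small $\kappa>0$ gives the required surface.
\end{proof}

\section{Appendix}

We prove the fact about harmonic functions that was used in Section \ref{Splateau}. Recall that $\Tr_0$ has vertices $O=0$, $P=1$ and $R_0=1+i\sqrt3$, with angles $\pi/3$, $\pi/2$ and $\pi/6$.

\begin{lemma}\label{harmonic}
Let $U$ be bounded and harmonic on a neighborhood of $\Tr_0\setminus\{R_0\}$. Suppose that, away from $R_0$, $U=0$ on $OP\cup OR_0$ and $U=y$ on $PR_0$. Then $\Phi=U_{zz}$ tends to infinity at $R_0$ within $\Tr_0$, and its only zero in $\Tr_0\setminus\{R_0\}$ is a simple zero at $O$.
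\end{lemma}

\begin{proof}
Let $\vartheta\in[0,\pi/6]$ be the polar angle at $R_0$, measured from the side $R_0O$. The function
$$U-(y-\sqrt3\,x)-\frac{6\sqrt3}{\pi}\,\vartheta$$
is bounded and harmonic in $\Tr_0\setminus\{R_0\}$, and it vanishes on both sides through $R_0$. By odd reflection and removal of the singularity, it extends harmonically to a disk about $R_0$. So $\Phi=c\,(z-R_0)^{-2}+O(1)$ in $\Tr_0$, with $c\neq0$.

Since $U$ is affine along each side, the quadratic differential $i\Phi\,dz^2$ is real along the sides. By Schwarz reflection it extends from $\Tr_0$ to a meromorphic differential on $\C$, invariant under the orientation-preserving subgroup of the reflection group of $\Tr_0$. In particular, $\Phi$ is an elliptic function for the translation lattice of this group.

Modulo the lattice, the orbit of $R_0$ consists of one point and the orbit of $O$ consists of two. The only poles are the double poles on the orbit of $R_0$, so $\Phi$ has exactly two zeros modulo the lattice, counted with multiplicity. Invariance under rotations of order three forces $\Phi$ to vanish on the orbit of $O$. These zeros are therefore simple, and there are no others.
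\end{proof}

\end{document}
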